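\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathbb{H}^{m}(-1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf A Direct Approach to Mean Curvature Flow for Isoparametric Submanifolds in Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Yang showed in \cite{LY} that the mean curvature flow of a complete isoparametric submanifold of a hyperbolic space is ancient, and they found its limits in both time directions. Their proof is an induction on the codimension, based on a decomposition theorem of Wu and on theorems of Liu and Terng for Euclidean spaces and spheres. In this paper, we give a short direct proof. It combines a form of Cartan's identity with two elementary estimates for one system of ordinary differential equations.
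\end{abstract}

\section{Introduction}

A family of immersions $f(\cdot,t)$ of a submanifold $M$, with $f(\cdot,0)$ the inclusion, is a {\it mean curvature flow} (MCF) of $M$ if
\[
\frac{\partial f}{\partial t}=H(\cdot,t),
\]
where $H(\cdot,t)$ is the trace of the second fundamental form of $f(\cdot,t)$. The flow is called {\it ancient} when it is defined for all negative times.

One calls a submanifold of a space form {\it isoparametric} when it has flat normal bundle and the shape operator of each local parallel normal field has constant eigenvalues. In Euclidean spaces and spheres, Liu and Terng reduced the MCF of such a submanifold to an ordinary differential equation. They proved its collapse onto a focal submanifold by means of the invariant polynomials of the associated Coxeter group \cite{LT1}, and later showed that the flow is ancient \cite{LT2}. Reis and Tenenblat \cite{RT} solved the flow explicitly for isoparametric hypersurfaces in all space forms. Extensions to symmetric spaces and to singular Riemannian foliations were obtained by Koike \cite{K1,K2}, by Alexandrino and Radeschi \cite{AR}, and by Liu and Radeschi \cite{LR}.

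Our aim is to give a simpler proof of the following theorem of Liu and Yang \cite[Theorem 1.1]{LY}, which covers all codimensions in the hyperbolic space $\Hm$ of curvature $-1$.

\begin{thm}\label{main}
Let $M\subset\Hm$ be a complete isoparametric submanifold of dimension $n$. Its MCF $f(\cdot,t)$ is ancient, so its maximal interval has the form $(-\infty,T)$ with $0<T\le\infty$. The limits of the flow are as follows.
\begin{itemize}
\item[(1)] When $T<\infty$, the flow collapses onto a focal submanifold of $M$ as $t\to T$.
\item[(2)] When $T=\infty$ and $M$ is not flat, the flow tends to a totally geodesic submanifold of $\Hm$ as $t\to\infty$.
\item[(3)] When $T=\infty$, $n>1$ and $M$ is flat, the flow tends to a single point of the ideal boundary $\partial\Hm$ as $t\to\infty$.
\item[(4)] Unless $M$ is totally geodesic, the flow tends as $t\to-\infty$ to a smooth $n$-dimensional submanifold $\widetilde M\subset\partial\Hm$ with flat normal bundle.
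\end{itemize}
\end{thm}

The proof in \cite{LY} uses Wu's decomposition theorem \cite{Wu} to write $M$ as a product or to place it in a totally umbilical hypersurface. That hypersurface may be hyperbolic, spherical or flat. Each case is then treated by induction or by the theorems of \cite{LT1,LT2}.

We use neither this reduction nor the theorems of \cite{LT1,LT2}. Instead we write the MCF of $M$ in the Lorentz space $\R^{m,1}$ as $x+\sum_i u_i(s)v_i$, where $x$ is the position vector and the $v_i$ are the curvature normals. The main observation is that the coefficients $u_i$ are monotone and satisfy $\sum_i|u_i(s)|\le 2n|s|$, so they converge at any finite endpoint. A differential inequality then shows that, unless $M$ is totally geodesic, this flow reaches the light cone at $s=-\frac1{2n}$ without becoming singular. Its projectivization at that moment is $\widetilde M$, which we find to be diffeomorphic to $M$.

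Several ingredients come from earlier work, and we prove them in the form needed here. Curvature normals in Lorentz space were used by Wu \cite{Wu}. The reduction to an ordinary differential equation and the formula \eqref{radial} follow \cite{LT1}, and the use of volume monotonicity in negative time follows \cite{LT2}. The rescaling between the Lorentzian and hyperbolic flows is taken from \cite{LY}. Lemma \ref{cartan} adapts Cartan's argument for hypersurfaces \cite{C}. Related results in higher codimension are due to Str\"ubing \cite{S}, and part (1) of the lemma is an infinitesimal form of Wu's theorem. The embeddedness argument in Lemma \ref{cone} is the simplest case of the method of Bott and Samelson, which was applied to isoparametric submanifolds in \cite{HPT}.

Section \ref{prelim} contains what we need about curvature normals and the ideal boundary. The Lorentzian flow is analyzed in Section \ref{lorentz}, and Theorem \ref{main} is deduced in Section \ref{pf}.

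\section{Preliminary}\label{prelim}

We assume throughout that $M$ is connected and $n\ge1$. We also regard $M$ as closed and embedded in $\Hm$, as complete isoparametric submanifolds are known to be (this follows from \cite{T,Wu}). This convention is used only to show that $\widetilde M$ is embedded. Every other argument applies verbatim to a complete immersed $M$.

\subsection{Curvature normals of isoparametric submanifolds.}

Write vectors of $\R^{m,1}$ as $w=(\overline w,w_{m+1})$ with $\overline w\in\R^m$, so that $\ip ww=\|\overline w\|^2-w_{m+1}^2$. Put
\[
\mathcal C=\{w\mid \ip ww\le0,\ w_{m+1}\ge0\},\qquad \Hm=\{w\in\mathcal C\mid \ip ww=-1\}.
\]
Two nonzero vectors of $\mathcal C$ have negative inner product unless they are null and proportional.

Let $\nu M$, $A$ and $\mathrm{II}$ be the normal bundle, shape operator and second fundamental form of $M$ {\it in $\R^{m,1}$}. The position vector $x$ is a parallel section of $\nu M$ with $A_x=-\mathrm{Id}$, and its orthogonal complement in $\nu M$ is the normal bundle in $\Hm$. Hence $\nu M$ is flat, and the shape operators commute by the Ricci equation. So there are an orthogonal splitting $TM=E_1\oplus\dots\oplus E_g$ and distinct normal vectors $v_1,\dots,v_g$, the {\it curvature normals}, such that
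\[
A_\xi|_{E_i}=\ip{\xi}{v_i}\,\mathrm{Id}\qquad\text{for all }\xi\in\nu M .
\]
We write
\[
m_i=\dim E_i,\qquad K_{ij}=\ip{v_i}{v_j},\qquad \ell_i(\xi)=-\ip{\xi}{v_i}.
\]
In a local parallel frame of $\nu M$, the polynomial $\det(\lambda-A_\xi)=\prod_i(\lambda-\ip{\xi}{v_i})^{m_i}$ in $(\lambda,\xi)$ does not depend on the point of $M$. Therefore the $v_i$ are local parallel sections, and $m_i$, $K_{ij}$ are constants.

Since $A_x=-\mathrm{Id}$, we have $\ell_i(x)=1$. Thus $v_i\in\mathcal C$ whenever $K_{ii}\le0$. The curvature normals of $M$ in $\Hm$ are the vectors $v_i-x$, and
\begin{equation}\label{Kii}
K_{ii}=\|v_i-x\|^2-1\ge-1 .
\end{equation}

A parallel section $y$ of $\nu M$ can be viewed as a map $M\to\R^{m,1}$. Its differential is $-A_y$, which is multiplication by the constant $\ell_i(y)$ on $E_i$. If all $\ell_i(y)$ are positive, then $y$ is a complete spacelike immersion with the same tangent and normal spaces as $M$. Its second fundamental form is $\mathrm{II}(\cdot,dy(\cdot))$, so its curvature normals are $v_i/\ell_i(y)$ and its mean curvature vector in $\R^{m,1}$ is
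\begin{equation}\label{HL}
H^L(y)=\sum_i\frac{m_iv_i}{\ell_i(y)} .
\end{equation}
If $y$ takes values in $\Hm$, it is the endpoint map of a parallel normal field of $M$ in $\Hm$. If moreover some $\ell_i(y)$ vanishes, then $y$ has constant rank less than $n$, and $y(M)$ is by definition a {\it focal submanifold} of $M$.

\begin{lem}\label{cartan}
\begin{itemize}
\item[(1)] If $K_{ii}\le0$, then $K_{ij}=0$ and $K_{jj}>0$ for all $j\ne i$.
\item[(2)] If $\xi\in\nu M$ and no $\ell_i(\xi)$ vanishes, then
\[
\sum_{(i,j):\,i\ne j}\frac{m_im_jK_{ij}}{\ell_i(\xi)\,\ell_j(\xi)}=0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Take a local orthonormal frame $e_1,\dots,e_n$ adapted to the splitting of $TM$. Let $w_a$ be the curvature normal belonging to $e_a$, and set $\Gamma_{abc}=\ip{\nabla_{e_a}e_b}{e_c}=-\Gamma_{acb}$. Since the $w_a$ are parallel, $(\nabla_{e_a}\mathrm{II})(e_b,e_c)=\Gamma_{abc}(w_b-w_c)$. For a triple $(a,b,c)$, abbreviate $\alpha=\Gamma_{abc}$, $\beta=\Gamma_{bca}$, $\gamma=\Gamma_{cab}$. The Codazzi equation reads
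\begin{equation}\label{codazzi}
\alpha(w_b-w_c)=\beta(w_c-w_a)=\gamma(w_a-w_b).
\end{equation}
Taking $w_a=w_b\ne w_c$, we see that each $E_i$ is autoparallel, that is, $\nabla_{E_i}E_i\subset E_i$.

Now let $w_a\ne w_b$. For every $c$ we have
\begin{equation}\label{cyclic}
\alpha\beta+\beta\gamma+\gamma\alpha=0,\qquad
\alpha\beta\,w_c+\beta\gamma\,w_a+\gamma\alpha\,w_b=0 .
\end{equation}
Indeed, by \eqref{codazzi}, the first expression multiplied by $w_a-w_b$ is
$\alpha\beta[(w_a-w_b)+(w_b-w_c)+(w_c-w_a)]=0$.
The second expression then equals $\gamma[\beta(w_a-w_c)+\alpha(w_b-w_c)]=0$.

The fields $e_a,\nabla_{e_a}e_a$ are orthogonal to $e_b,\nabla_{e_b}e_b$, because the $E_i$ are autoparallel. So the Gauss equation and \eqref{cyclic} give
\begin{align}
\ip{w_a}{w_b}&=\ip{\nabla_{e_a}\nabla_{e_b}e_b-\nabla_{e_b}\nabla_{e_a}e_b-\nabla_{[e_a,e_b]}e_b}{e_a}\nonumber\\
&=\ip{\nabla_{e_a}e_b}{\nabla_{e_b}e_a}-\ip{\nabla_{[e_a,e_b]}e_b}{e_a}\nonumber\\
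&=\sum_c\big(-\alpha\beta+(\alpha+\beta)\gamma\big)=-2\sum_c\alpha\beta .\label{gauss}
\end{align}
Consider a term with $\alpha\beta\ne0$. By \eqref{codazzi}, $\alpha+\beta\ne0$ and $w_c=(\beta w_a+\alpha w_b)/(\alpha+\beta)$. Thus $w_c$ is a third point on the affine line through $w_a$ and $w_b$, and it lies between them exactly when $\alpha\beta>0$. Therefore \eqref{gauss} implies:
\begin{quote}
$(*)$ Among the curvature normals on an affine line, two adjacent ones have inner product $\ge0$, and the two outermost ones have inner product $\le0$.
\end{quote}

Proof of part (1): On the line through $v_i$ and $v_j$, consider the affine function $\phi=\ip{v_i}{\cdot}$. We have $\phi(v_i)\le0$, and by $(*)$ we have $\phi\ge0$ at each neighbor of $v_i$. If $v_i$ has neighbors on both sides, this forces $\phi\equiv0$. Otherwise $v_i$ is outermost. Then $\phi$ is nondecreasing in the direction from $v_i$ to its neighbor $v'$. Denoting the other outermost normal by $v''$, we get from $(*)$ that
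\[
0\le\phi(v')\le\phi(v_j)\le\phi(v'')\le0 .
\]
In both cases $K_{ij}=0$. If also $K_{jj}\le0$, then $v_i$ and $v_j$ are orthogonal vectors of $\mathcal C$, hence proportional. Since $\ell_i(x)=\ell_j(x)=1$, they are equal, a contradiction.

Proof of part (2): Put $\lambda_a=-\ip{\xi}{w_a}$. By \eqref{gauss}, the sum in question is
\[
\sum_{w_a\ne w_b}\frac{\ip{w_a}{w_b}}{\lambda_a\lambda_b}
=-2\sum_{(a,b,c)}\frac{\alpha\beta\,\lambda_c}{\lambda_a\lambda_b\lambda_c},
\]
where the last sum is over triples with $w_a,w_b,w_c$ pairwise distinct. The terms of the three cyclic permutations of a triple cancel by the second identity in \eqref{cyclic}.
\end{proof}

\subsection{The light cone and the ideal boundary.}

The map $\psi(w)=\overline w/(1+w_{m+1})$ takes $\Hm$ onto the Poincar\'e ball and identifies the ideal boundary $\partial\Hm$ with the unit sphere $S^{m-1}\subset\R^m$. As in \cite{LY}, a subset of $\partial\Hm$ is called a {\it smooth submanifold with flat normal bundle} if it is one in the round sphere $S^{m-1}$, for every choice of time-oriented orthonormal coordinates on $\R^{m,1}$. Our coordinates are arbitrary, so all choices are treated at once.

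\begin{lem}\label{cone}
Let $Z$ be a parallel section of $\nu M$ with $\ip ZZ=0$, $Z_{m+1}>0$, and $\ell_i(Z)>0$ for all $i$. Then $\overline Z/Z_{m+1}$ is an embedding of $M$ into $S^{m-1}$ with flat normal bundle.
\end{lem}

\begin{proof}
Identify $S^{m-1}$ with $S^{m-1}\times\{1\}\subset\R^{m,1}$, so that the map becomes $z=Z/Z_{m+1}$. Its differential takes values in $TM\oplus\R z$, with $TM$-component $-A_Z/Z_{m+1}$. Hence $z$ is an immersion.

The orthogonal complement of $x$ and $Z$ in $\nu M$ is a parallel spacelike subbundle of rank $m-1-n$. Let $\{\xi_k\}$ be a local parallel orthonormal frame of it, and set $\eta_k=\xi_k-(\xi_k)_{m+1}\,z$. The $\eta_k$ are orthonormal, have last coordinate $0$, and are orthogonal to $TM\oplus\R z$. So they form a normal frame of $z$ in $S^{m-1}$. Each $d\eta_k$ takes values in $TM\oplus\R z$, so this frame is parallel and the normal bundle is flat.

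It remains to show that $z$ is a homeomorphism onto its image. For $\xi$ in the interior of $\mathcal C$, the function $h_\xi=-\ip{\xi}{x}$ is positive and proper on the closed submanifold $M$. Its critical points are the points $q$ with $\xi\in\nu_qM$, and its Hessian at such a point is $-A_\xi$. We claim that {\it if $h_\xi$ is a Morse function, it has only one local minimum.}

At a critical point $q$ of index one, there is an $i$ with $m_i=1$ and $\ip{\xi}{v_i}>0$. Then $v_i\notin\mathcal C$, so $K_{ii}=k^2$ for some $k>0$. The unit speed integral curve $\sigma$ of $E_i$ through $q$ is a geodesic of $M$. It satisfies $\sigma''=v_i$ and $v_i'=-k^2\sigma'$, so it is the circle
\[
\sigma(\theta)=q+\frac{\sin k\theta}{k}\,\sigma'(0)+\frac{1-\cos k\theta}{k^2}\,v_i(q).
\]
On this circle $h_\xi<h_\xi(q)$ except at $q$. Thus the two descending directions at $q$ are already joined below the level $h_\xi(q)$. Components of sublevel sets can merge only at critical points of index one, so they never merge. Each local minimum creates a new component and $M$ is connected, so the claim follows.

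Define $\pi:\nu M\to\R^{m,1}$ by $\pi(q,\xi)=\xi$. Its differential is the identity on vertical vectors and $-A_\xi$ on horizontal ones. So $h_\xi$ is Morse for each regular value $\xi$ of $\pi$, and $\pi$ is a local diffeomorphism on the open set $U\subset\nu M$ where all $\ell_i>0$. Suppose two points of $U$ had the same image in $\mathcal C$. The images of disjoint neighborhoods of them in $U$ would share an open subset of the interior of $\mathcal C$. By Sard's theorem this subset would contain a regular value $\xi$, and $h_\xi$ would have two local minima, contrary to the claim. Hence $\pi:U\cap\pi^{-1}(\mathcal C)\to\mathcal C$ is injective, continuous and open. Since $z$ is the composition of this map with the section $q\mapsto(q,z(q))$, it is an embedding.
\end{proof}

\section{MCF in Lorentz spaces}\label{lorentz}

Consider the initial value problem
\begin{equation}\label{ode}
u_i'(s)=\frac{m_i}{\ell_i},\qquad u_i(0)=0,\qquad\text{where }\ \ell_i:=1-\sum_jK_{ij}u_j ,
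\end{equation}
on the open set of $u\in\R^g$ where all $\ell_i>0$. Let $(s_-,s_+)$ be its maximal interval, and put
\[
F(s)=x+\sum_iu_i(s)\,v_i .
\]
Parallel transport around a loop in $M$ can only permute the $v_i$, preserving $m_i$ and $K_{ij}$. The solution of \eqref{ode} is unique, hence invariant under such permutations. So $F(s)$ is a globally defined parallel section of $\nu M$.

We have $\ell_i(F(s))=\ell_i$, so \eqref{HL} shows that $F'=H^L(F)$. In other words, $F$ is the MCF of $M$ in $\R^{m,1}$. It also shows that $\ip{F'}{F}=-\sum_im_i=-n$, whence
\begin{equation}\label{radial}
\ip FF=-1-2ns .
\end{equation}

\begin{lem}\label{limit}
At a finite endpoint of $(s_-,s_+)$, every $u_i$ has a finite limit, and some $\ell_i$ tends to $0$.
\end{lem}

\begin{proof}
We have $\ip FF=\ip Fx+\sum_iu_i\ip{F}{v_i}=-1-\sum_iu_i-\sum_iu_i\ell_i$. Comparison with \eqref{radial} gives
\[
\sum_iu_i\,(1+\ell_i)=2ns .
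\]
Each $u_i$ is increasing and has the sign of $s$, and each $\ell_i$ is positive. Hence $\sum_i|u_i|\le2n|s|$, and the $u_i$ converge at a finite endpoint. If all $\ell_i$ had positive limits there, the solution could be continued.
\end{proof}

\begin{prop}\label{interval}
\begin{itemize}
\item[(1)] $s_+=\infty$ if and only if $g=1$ and $K_{11}\le0$.
\item[(2)] $s_-\le-\frac1{2n}$, and the inequality is strict unless $M$ is totally geodesic in $\Hm$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{ode}, $\ell_i'=-\sum_jm_jK_{ij}/\ell_j$. Let $I=\{i\mid K_{ii}>0\}$. By Lemma \ref{cartan}(1), at most one index lies outside $I$, and for it $\ell_i'=-m_iK_{ii}/\ell_i$. Therefore
\begin{equation}\label{causal}
\ell_i^2=1-2m_iK_{ii}\,s\qquad\text{for } i\notin I .
\end{equation}
If $I\ne\emptyset$, put $N=\sum_{i\in I}m_i$ and $G=\prod_{i\in I}\ell_i^{2m_i/N}$. Then
\begin{equation}\label{G}
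G'=-\frac{2G}{N}\sum_{i\in I}\sum_{j=1}^g\frac{m_im_jK_{ij}}{\ell_i\ell_j}
=-\frac2N\sum_{i\in I}m_i^2K_{ii}\,\frac{G}{\ell_i^2}
\le-\frac2N\min_{i\in I}K_{ii}<0 .
\end{equation}
For the second equality, the terms with $j\ne i$ add up to zero by Lemma \ref{cartan}(2), since the missing terms with $i\notin I$ vanish by Lemma \ref{cartan}(1). The inequality holds because $G\ge\min_{i\in I}\ell_i^2$.

Proof of part (1): If $I\ne\emptyset$, then $s_+<\infty$ by \eqref{G}, since $G>0$. If $I=\emptyset$, then $g=1$ and $K_{11}\le0$. In that case \eqref{causal} gives $\ell_1\ge1$ for $s\ge0$, so $s_+=\infty$ by Lemma \ref{limit}.

Proof of part (2): Suppose $s_-$ is finite. By Lemma \ref{limit}, all $\ell_j$ have finite limits at $s_-$, and some $\ell_i$ tends to $0$. This index $i$ is not in $I$, because \eqref{G} gives $G\ge1$ for $s\le0$. So \eqref{causal} yields $2m_iK_{ii}\,s_-=1$. Hence $K_{ii}<0$, and by \eqref{Kii},
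\[
s_-=-\frac{1}{2m_i|K_{ii}|}\le-\frac1{2n}.
\]
Equality requires $m_i=n$ and $v_i=x$, which means that $M$ is totally geodesic.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

{\bf Step 1}: The flow is ancient.

Put $s=s(t)=\frac1{2n}(e^{2nt}-1)$ and $T=\frac1{2n}\ln(1+2ns_+)\in(0,\infty]$. As $t$ runs over $(-\infty,T)$, $s$ runs over $(-\frac1{2n},s_+)$. So by Proposition \ref{interval}(2),
\[
f(\cdot,t):=e^{-nt}F(s)=\frac{F(s)}{\sqrt{1+2ns}}
\]
is an immersion for every $t<T$, with $f(\cdot,0)=x$. By \eqref{radial} and continuity in $t$, it takes values in $\Hm$. By \eqref{HL},
\[
\frac{\partial f}{\partial t}=e^{nt}H^L(F)-nf=H^L(f)+\ip{H^L(f)}{f}\,f .
\]
The right hand side is the component of $H^L(f)$ tangent to $\Hm$, which is the mean curvature vector of $f(\cdot,t)$ in $\Hm$. Thus $f$ is an ancient MCF of $M$ (see Remark \ref{unique} for uniqueness). The maximality of $T$ is checked in part (1) below.

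\medskip\noindent
{\bf Step 2}: The limits of the flow.

All limits below hold smoothly on compact subsets of $M$. Limits in the ideal boundary are computed in the ball model, where
\begin{equation}\label{ball}
\psi(f(\cdot,t))=\frac{\overline{F(s)}}{\sqrt{1+2ns}+F(s)_{m+1}} .
\end{equation}

{\it Part (1)}: If $T<\infty$, then $s_+<\infty$. By Lemma \ref{limit}, $f(\cdot,t)$ converges as $t\to T$ to a parallel section $y:M\to\Hm$ with $\ell_i(y)=0$ for some $i$. So $y(M)$ is a focal submanifold of $M$. Since $y$ is not an immersion, the flow cannot be continued to time $T$.

{\it Parts (2) and (3)}: If $T=\infty$, then by Proposition \ref{interval}(1) there is only one curvature normal $v$, and $\kappa:=\ip vv\le0$. We have $F=x+uv$, and \eqref{causal} reads $1-\kappa u=\sqrt{1-2n\kappa s}$. In both parts $n\ge2$, and by the Gauss equation $M$ has constant curvature $\kappa$.

If $M$ is not flat, then $\kappa<0$, and $u/\sqrt{1+2ns}\to|\kappa|^{-1/2}$ as $s\to\infty$. Hence $f(\cdot,t)$ converges to $y=|\kappa|^{-1/2}v$. Since $\ell_1(y)=|\kappa|^{1/2}>0$, $y$ is a complete immersion into $\Hm$. Its only curvature normal is $v/\ell_1(y)=y$, which is orthogonal to $\Hm$ at $y$. So $y(M)$ is totally geodesic in $\Hm$.

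If $M$ is flat, then $\kappa=0$ and $u=ns$. Moreover $dv=-A_v=0$, so $v$ is a constant null vector, and $v\ne0$ because $\ip xv=-1$. By \eqref{ball}, $\psi(f(\cdot,t))$ converges to the single point $\overline v/v_{m+1}\in S^{m-1}$.

{\it Part (4)}: If $M$ is not totally geodesic, then $-\frac1{2n}\in(s_-,s_+)$ by Proposition \ref{interval}(2). So $Z=F(-\frac1{2n})$ is a parallel section with all $\ell_i(Z)>0$. In particular $Z\ne0$. It is null by \eqref{radial} and is a limit of vectors in $\mathcal C$, so $Z_{m+1}>0$. By \eqref{ball},
\[
\lim_{t\to-\infty}\psi(f(\cdot,t))=\overline Z/Z_{m+1}.
\]
By Lemma \ref{cone}, this map embeds $M$ onto a submanifold $\widetilde M$ of the ideal boundary with flat normal bundle. Theorem \ref{main} is proved. \hfill$\Box$

\begin{rmk}\label{unique}
The flow $f$ moves $M$ through parallel submanifolds, and it is the flow considered in \cite{LY}. It is complete, and its second fundamental form is bounded on compact time intervals. Two MCFs in $\Hm$ with these properties which agree at one time agree at all common times, by \cite{CY} in the forward direction and \cite[Theorem 1.4]{LM} in the backward direction. This is the sense in which one speaks of ``the'' MCF when $M$ is not compact.
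\end{rmk}

\begin{rmk}
By Proposition \ref{interval}(1) and \eqref{Kii}, $T=\infty$ exactly when $M$ is totally umbilical with $\|H\|\le n$. The proof of parts (2) and (3) uses flatness only to decide whether $\kappa=\|H\|^2/n^2-1$ vanishes. So the forward limit is totally geodesic if $\|H\|<n$, and is a point of the ideal boundary if $\|H\|=n$. In this form the result includes the case $n=1$, which is discussed separately in \cite{LY}.
\end{rmk}

\end{document}
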